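\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{\mathcal D^{s,2}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Isospectral deformations for the fractional Laplacian]{On isospectral
deformations for the fractional Laplacian under removal of small compact sets}
\author{Claude}
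\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Kac's question for the restricted fractional Laplacian $(-\Delta)^s$
with Dirichlet conditions. For every $s>2$ and $N\geq6$ we construct a
nontrivial continuous isospectral deformation of a bounded connected open
subset of $\R^N$: three small holes are removed from a convex domain, and one
of them slides along a circle while no eigenvalue moves. For $1<s\leq2$ and
$N\geq3$ we obtain non-congruent isospectral pairs. Finally, we prove that
$s=1$ is the exact threshold for the construction: for $s\leq1$, transplantation
by a finite group of isometries, or by a compact abelian group without
reflections, only relates sets which are congruent up to zero capacity.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question whether a bounded domain of $\R^N$ is
determined by the Dirichlet eigenvalues of the fractional Laplacian. We approach
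it through the removal of small compact sets. Our goal is to move a hole of
positive capacity inside a fixed domain, so that the congruence class of the
perforated domain changes and the whole spectrum does not.

For the classical Laplacian the question is due to Kac \cite{kac}. It was
answered in the negative by Urakawa \cite{urakawa} in dimension at least four,
and in the plane by Gordon, Webb and Wolpert \cite{GWW}, building on Sunada's
method \cite{sunada}; see also \cite{BCDS}, and \cite{HST} for a recent Steklov
counterpart. These constructions give finitely many domains with a common
spectrum. \emph{Continuous} isospectral deformations are known for Riemannian
metrics: they were discovered by Gordon and Wilson \cite{GW}, and the torus
action method of Gordon \cite{gordon} and Schueth \cite{schueth} produces them
on spheres and balls. We refer to \cite{GHW} for versions of both methods for
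other boundary conditions, and to \cite{zelditch} for a survey. For bounded
connected Euclidean domains with Dirichlet conditions we know of no nontrivial
continuous isospectral deformation in the literature, either for the Laplacian
or for any of its powers.

For non-integer $s$ we do not even know of a pair of bounded examples. The
classical proofs cut an eigenfunction into pieces and reassemble them, and a
nonlocal energy is not preserved by this operation. Indeed, the computations of
Guo and Ming \cite[Section 5]{guo-ming}, who raise the isospectral problem for
the fractional Laplacian, indicate that fractional eigenvalues tell the drums of
\cite{GWW} apart.

The effect of a hole on the spectrum is measured by its capacity
\cite{rauch-taylor,courtois}. For $0<s<\min\{1,N/2\}$, Abatangelo, Felli and
Noris \cite{AFN} showed that the eigenvalues of $(-\Delta)^s$ are all unchanged
exactly when the hole has zero fractional capacity, and they found the leading
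term of the variation of a simple eigenvalue. Multiple eigenvalues are treated
in \cite{FRS} and polyharmonic operators in \cite{felli-romani}. We address the
corresponding inverse problem, for all orders $s>0$: do the variations of
\emph{all} the eigenvalues determine the hole, up to a symmetry of the domain?

Let us fix the functional setting. For $s>0$ and a bounded open set
$\Omega\subset\R^N$, we denote by $\Ds(\Omega)$ the closure of
$C_c^\infty(\Omega)$ in $H^s(\R^N)$. On this space the form
\[
q_s(u,v)=\int_{\R^N}|\xi|^{2s}\,\widehat u(\xi)\,\overline{\widehat v(\xi)}\,d\xi
\]
is an equivalent scalar product, and the embedding into $L^2(\Omega)$ is
compact. The eigenvalues of the \emph{restricted fractional Laplacian}, that is
of the problem
\begin{equation}\label{eq:problem}
\begin{cases}
(-\Delta)^su=\lambda u,&\text{in }\Omega,\\
u=0,&\text{in }\R^N\setminus\Omega,
\end{cases}
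\end{equation}
are the numbers
\begin{equation}\label{eq:minimax}
\lambda_k^s(\Omega)=\min_{\substack{V\subset\Ds(\Omega)\\ \dim V=k}}\
\max_{u\in V\setminus\{0\}}\frac{q_s(u,u)}{\|u\|_{L^2(\R^N)}^2},
\qquad k\in\N_*=\N\setminus\{0\}.
\end{equation}
For $s<\min\{1,N/2\}$ this is the problem of \cite{AFN}, and for integer $s$ it
is the polyharmonic Dirichlet problem. We refer to \cite{AJ} for non-integer
$s>1$.

Removing a set of zero capacity produces trivial isospectral pairs. We exclude
them by means of the following notion.

\begin{definition}\label{def:congruent}
Two bounded open sets $\Omega,\Omega'\subset\R^N$ are \emph{$s$-congruent} if
$\Ds(g\Omega)=\Ds(\Omega')$ for some isometry $g$ of $\R^N$.
\end{definition}

Congruent sets are $s$-congruent, and $s$-congruent sets have the same
eigenvalues. Our main result says that a spectrum can be shared by a continuum
of domains, no two of which are related in this way.

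\begin{theorem}\label{thm:deformation}
Let $d\in\N_*$, $N\geq6d$ and $m>2$. There exist a bounded strictly convex open
set $D\subset\R^N$ with real analytic boundary, and a family
$\{K_\theta\}_{\theta\in[0,1]^d}$ of compact subsets of $D$, with the following
properties.
\begin{enumerate}[\rm(i)]
\item $K_\theta$ is the union of $3d$ disjoint closed balls of dimension $N-4$,
which move rigidly and analytically with $\theta$. The sets
$\Omega_\theta=D\setminus K_\theta$ are connected.
\item For every $s\in(0,m]$,
\[
\lambda_k^s(\Omega_\theta)=\lambda_k^s(\Omega_0)
\qquad\text{for all }k\in\N_*\text{ and all }\theta\in[0,1]^d.
\]
\item If $s>2$ and $\theta\neq\theta'$, then $\Omega_\theta$ and
$\Omega_{\theta'}$ are not $s$-congruent.
\end{enumerate}
The set $D$ can be taken arbitrarily close to the unit ball, and the radius of
the holes arbitrarily small.
\end{theorem}

The same family serves all orders up to $m$. For instance, $m=3$ and $d=1$ give
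an isospectral deformation for the Dirichlet problem for $\Delta^3$ in $\R^6$.
For $s\leq2$ the holes of Theorem \ref{thm:deformation} have zero capacity. In
that range we use larger holes, and obtain pairs.

\begin{theorem}\label{thm:pairs}
Let $N\geq3$. There exist a bounded strictly convex open set $D\subset\R^N$ with
real analytic boundary, and compact sets $K,K'\subset D$, each the union of three
disjoint closed balls of dimension $N-2$, such that the following holds for every
$s\in(1,2]$. The sets $D\setminus K$ and $D\setminus K'$ are connected, they are
not $s$-congruent, and
\[
\lambda_k^s(D\setminus K)=\lambda_k^s(D\setminus K')
\qquad\text{for all }k\in\N_*.
\]
\end{theorem}

Thus, in dimension $N\geq6$, Kac's question for problem \eqref{eq:problem} has a
negative answer for \emph{every} $s>1$.

To relate Theorem \ref{thm:deformation} to the perturbation theory recalled
above, we extend the capacity of \cite{AFN} to all $s>0$ by setting
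\[
\mathop{\rm Cap}\nolimits^s_D(K)=\inf\big\{q_s(u,u):\ u\in\Ds(D),\
u-\zeta\in\Ds(D\setminus K)\big\},
\]
where $\zeta\in C_c^\infty(D)$ is any function equal to $1$ near $K$.

\begin{corollary}\label{cor:variation}
Let $D$ and $K_\theta$ be the sets constructed for Theorem
\ref{thm:deformation}, and let $2<s\leq m$. Then
$\mathop{\rm Cap}\nolimits^s_D(K_\theta)$ is positive and independent of
$\theta$. The variations $\lambda_k^s(D\setminus K_\theta)-\lambda_k^s(D)$,
$k\in\N_*$, are independent of $\theta$ and are not all zero.
\end{corollary}

Theorems \ref{thm:deformation} and \ref{thm:pairs} rest on the same mechanism.
The domain $D$ is invariant under an abelian group $G$, and we move three holes
by a rotation or reflection $R$ which is not a symmetry of $D$. On any two of the
holes $R$ agrees with an element of $G$, but on all three it does not. We then
multiply each isotypic component of $G$ by its own phase. Since the holes are
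thin, they interact with few components, and the phases can be chosen so as to
imitate $R$ on the holes. Treating each isotypic component separately is the idea
of the torus action method \cite{gordon,schueth}; here it is the thinness of the
holes that allows us to use it without changing the flat metric. The sign pattern
in Theorem \ref{thm:pairs} is reminiscent of the parity gadget of Cai, F\"urer
and Immerman \cite{CFI}.

The operators obtained in this way are of the following kind. The group $O(N)$
acts on functions by $(gu)(x)=u(g^{-1}x)$.

\begin{definition}\label{def:transplantation}
Let $G$ be a closed subgroup of $O(N)$. A \emph{$G$-transplantation} is a unitary
operator on $L^2(\R^N)$ which belongs to the von Neumann algebra generated by
$G$.
\end{definition}

A $G$-transplantation commutes with every radial Fourier multiplier. Hence it
preserves $q_s$, and two sets are isospectral as soon as it maps $\Ds(\Omega)$
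onto $\Ds(\Omega')$. Our last result shows that the restriction $s>1$ is
intrinsic to this method. By a reflection we always mean a reflection in a
hyperplane.

\begin{theorem}\label{thm:rigidity}
Let $N\geq1$ and $0<s\leq1$. Let $G$ be a closed subgroup of $O(N)$ which is
either finite, or abelian without reflections. Let $\Omega,\Omega'\subset\R^N$ be
bounded open sets. If a $G$-transplantation maps $\Ds(\Omega)$ onto
$\Ds(\Omega')$, then $\Ds(g\Omega)=\Ds(\Omega')$ for some $g\in G$.
\end{theorem}

The groups used for Theorems \ref{thm:deformation} and \ref{thm:pairs} are
abelian without reflections, so the threshold $s=1$ is sharp.

\begin{remark}
We point out the limits of these results. The holes have zero Lebesgue measure,
so our domains are not Lipschitz. Moreover, we do not settle Kac's question in
the range $0<s<1$ considered in \cite{AFN}: Theorem \ref{thm:rigidity} only says
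that a counterexample cannot come from a transplantation of the above kind. It
does not contradict \cite{GWW}, since the cut-and-paste operators used there are
not combinations of a finite group of isometries of the whole plane.

The picture is different for the \emph{spectral} fractional Laplacian, whose
eigenvalues are the powers $(\lambda_k^1(\Omega))^s$. For that operator the
examples of \cite{GWW} work for all $s$, while the holes used here have no effect
on the spectrum.
\end{remark}

Section \ref{sec:preliminaries} contains the preliminary material. In Section
\ref{sec:transplantation} we construct the transplantation operator, and in
Section \ref{sec:examples} we deduce Theorems \ref{thm:deformation} and
\ref{thm:pairs} and Corollary \ref{cor:variation}. Theorem \ref{thm:rigidity} is
proved in Section \ref{sec:rigidity}, with the help of a lemma on products of
reflections which is postponed to Appendix \ref{sec:appendix}.

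\section{Preliminaries}\label{sec:preliminaries}

All functions are complex valued; this does not affect the eigenvalues. We write
$H^t=H^t(\R^N)$, with norm
$\|u\|_{H^t}^2=\int(1+|\xi|^2)^t|\widehat u|^2\,d\xi$, and we recall that
multiplication by a $C_c^\infty$ function is bounded on $H^t$ for all $t\in\R$.

\subsection{A dual description of the Dirichlet condition}

The spaces $H^{-s}$ and $H^s$ are in duality through
$\langle T,u\rangle=\int\widehat T\,\overline{\widehat u}\,d\xi$. For a closed
set $F\subset\R^N$ we consider the closed subspace
\[
H^{-s}_F=\{T\in H^{-s}:\ \supp T\subset F\}.
\]
By the definition of support, $H^{-s}_{\R^N\setminus\Omega}$ is the annihilator
of $\Ds(\Omega)$. The Hahn--Banach theorem then gives
\begin{equation}\label{eq:duality}
\Ds(\Omega)=\big\{u\in H^s:\ \langle T,u\rangle=0\text{ for all }
T\in H^{-s}_{\R^N\setminus\Omega}\big\}.
\end{equation}

\begin{lemma}\label{lem:hole}
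Let $D$ be a bounded open set and let $K\subset D$ be compact. Then
\[
\Ds(D\setminus K)=\big\{u\in\Ds(D):\ \langle T,u\rangle=0\text{ for all }
T\in H^{-s}_K\big\}.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(D)$ be equal to $1$ near $K$. If $T\in H^{-s}$ is
supported in $K\cup(\R^N\setminus D)$, then $\zeta T\in H^{-s}_K$ and
$(1-\zeta)T\in H^{-s}_{\R^N\setminus D}$. Hence
$H^{-s}_{K\cup(\R^N\setminus D)}=H^{-s}_K+H^{-s}_{\R^N\setminus D}$, and the
claim follows from \eqref{eq:duality}.
\end{proof}

We denote by $E_s(\Omega)$ the closure of the union of the supports of all
elements of $H^{-s}_{\R^N\setminus\Omega}$. It is a closed subset of
$\R^N\setminus\Omega$, and $H^{-s}_{\R^N\setminus\Omega}=H^{-s}_{E_s(\Omega)}$.
Therefore, for every isometry $g$,
\begin{equation}\label{eq:essential}
\Ds(g\Omega)=\Ds(\Omega')\quad\text{if and only if}\quad
gE_s(\Omega)=E_s(\Omega').
\end{equation}
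Multiplying by a cut-off function, we also see that
\begin{equation}\label{eq:local}
\text{every open ball meeting $E_s(\Omega)$ contains the support of a nonzero }
T\in H^{-s}_{E_s(\Omega)}.
\end{equation}

\subsection{Distributions supported in a subspace}

\begin{lemma}\label{lem:subspace}
Let $W\subset\R^N$ be a linear subspace of codimension $c\geq1$, and write the
Fourier variable as $(\xi',\xi'')\in W\times W^\perp$.
\begin{enumerate}[\rm(i)]
\item If $T\in H^{-s}_W$ has compact support, then $\widehat T(\xi',\xi'')$ is a
polynomial in $\xi''$ of degree less than $s-c/2$. In particular $T=0$ if
$s\leq c/2$.
\item If $s>c/2$, the $(N-c)$-dimensional measure on a closed ball of $W$ belongs
to $H^{-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A distribution with compact support in $W$ is a finite sum
$\sum_\alpha T_\alpha\otimes\partial^\alpha\delta_0$, where the $T_\alpha$ are
compactly supported distributions on $W$ and $\delta_0$ is the Dirac mass in
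$W^\perp$; see \cite[Theorem 2.3.5]{hormander}. Hence
$\widehat T=\sum_\alpha a_\alpha(\xi')(\xi'')^\alpha$ with continuous
coefficients $a_\alpha$. By Fubini's theorem, for a.e. $\xi'$,
\[
\int_{W^\perp}|\widehat T(\xi',\xi'')|^2(1+|\xi'|^2+|\xi''|^2)^{-s}\,d\xi''<+\infty.
\]
A nonzero polynomial of degree $p$ is bounded below in modulus by a positive
multiple of $|\xi''|^p$ at infinity in some open cone. So the integral can be
finite only if $2p-2s<-c$. It follows that $a_\alpha\equiv0$ whenever
$|\alpha|\geq s-c/2$, which is (i).

The Fourier transform of the measure in (ii) is independent of $\xi''$ and square
integrable in $\xi'$. Since $(1+|\xi''|^2)^{-s}$ is integrable on $W^\perp$ for
$2s>c$, (ii) follows.
\end{proof}

\begin{corollary}\label{cor:polar}
Let $0<s\leq1$ and let $Y$ be a finite union of linear subspaces of codimension
at least $2$. Then $H^{-s}_{F\cup Y}=H^{-s}_F$ for every closed set $F$.
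\end{corollary}

\begin{proof}
By induction we may assume that $Y$ is a single subspace. If
$T\in H^{-s}_{F\cup Y}$ and $\varphi\in C_c^\infty(\R^N\setminus F)$, then
$\varphi T=0$ by Lemma \ref{lem:subspace} (i).
\end{proof}

\begin{corollary}\label{cor:congruence}
Let $D$ be a bounded convex open set. Let $K,K'\subset D$ be finite unions of
closed balls of linear subspaces of codimension $c\geq1$, and let $s>c/2$. If
$D\setminus K$ and $D\setminus K'$ are $s$-congruent, there is an isometry $g$
such that $gD=D$ and $gK=K'$.
\end{corollary}

\begin{proof}
The set $E_s(D\setminus K)$ contains $K$, by Lemma \ref{lem:subspace} (ii). It
also contains the closure of $\R^N\setminus\overline D$, which is
$\R^N\setminus D$ by convexity. Hence it is the whole complement of
$D\setminus K$, and the same holds for $K'$. By \eqref{eq:essential},
$g(D\setminus K)=D\setminus K'$ for some isometry $g$. Taking closures we find
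$g\overline D=\overline D$, whence $gD=D$ and $gK=K'$.
\end{proof}

\subsection{Abelian groups of isometries}\label{sec:groups}

The action of $O(N)$ commutes with the Fourier transform, and it is unitary and
strongly continuous on $L^2(\R^N,w(|\xi|)\,d\xi)$ for every radial weight $w$.
Let $G\subset O(N)$ be a closed abelian subgroup, with normalized Haar measure
$dg$ and (countable) character group $\widehat G$. The operators
\[
\Pi^G_\gamma=\int_G\overline{\gamma(g)}\,g\,dg,\qquad\gamma\in\widehat G,
\]
are mutually orthogonal projections in every $H^t$, and their sum converges
strongly to the identity. Their ranges are also orthogonal with respect to $q_s$,
and $g\Pi^G_\gamma=\gamma(g)\Pi^G_\gamma$ for $g\in G$.

For a bounded function $b:\widehat G\to\C$ we set
\[
\mathcal M_b=\sum_{\gamma\in\widehat G}b(\gamma)\,\Pi^G_\gamma .
\]
These operators form the von Neumann algebra generated by $G$, and the
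$G$-transplantations are the operators $\mathcal M_b$ with $|b|\equiv1$. Such an
operator is unitary on every $H^t$, and it preserves $q_s$ and the pairing
$\langle\cdot,\cdot\rangle$. Moreover, every closed $G$-invariant subspace of
$H^t$ is invariant under the projections $\Pi^G_\gamma$, and hence under all the
operators $\mathcal M_b$.

\section{Transplantation of thin holes}\label{sec:transplantation}

In the next proposition the group $A$ moves the hole, while only its subgroup $G$
is required to preserve the domain.

\begin{proposition}\label{prop:transplantation}
Let $A\subset O(N)$ be a closed abelian subgroup and let $G$ be a closed subgroup
of $A$. Let $M\subset\widehat A$ contain the trivial character and be such that
\begin{equation}\label{eq:injective}
\text{distinct elements of $M$ have distinct restrictions to $G$.}
\end{equation}
For every $R\in A$ there is a $G$-transplantation $U$, which fixes all
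$G$-invariant functions and has the following property. Let $s>0$, let $D$ be a
bounded $G$-invariant open set, and let $K\subset D$ be a compact set such that
$RK\subset D$ and
\begin{equation}\label{eq:spectrum}
\Pi^A_\chi T=0\qquad\text{for all }T\in H^{-s}_K\text{ and all }
\chi\in\widehat A\setminus M.
\end{equation}
Then $U$ maps $\Ds(D)$ onto itself and $\Ds(D\setminus K)$ onto
$\Ds(D\setminus RK)$. In particular,
\[
\lambda_k^s(D\setminus K)=\lambda_k^s(D\setminus RK)\qquad\text{for all }k\in\N_*.
\]
\end{proposition}

\begin{proof}
We define $b:\widehat G\to\C$ by
\[
b(\gamma)=
\begin{cases}
\chi(R),&\text{if }\gamma=\chi|_G\text{ for some }\chi\in M,\\
1,&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:injective} the function $b$ is well defined, and $|b|\equiv1$. Let
$U=\mathcal M_b$. Since $b$ equals $1$ at the trivial character, $U$ fixes the
$G$-invariant functions. The subspace $\Ds(D)$ is closed and $G$-invariant, so it
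is preserved by $U$ and by $U^{-1}=\mathcal M_{\overline b}$.

Let $T\in H^{-s}_K$. The group $G$ acts on the range of $\Pi^A_\chi$ through the
character $\chi|_G$. Hence \eqref{eq:spectrum} yields
\[
UT=\sum_{\chi\in M}U\Pi^A_\chi T=\sum_{\chi\in M}b(\chi|_G)\,\Pi^A_\chi T
=\sum_{\chi\in M}\chi(R)\,\Pi^A_\chi T=RT,
\]
with convergence in $H^{-s}$. Therefore
$UH^{-s}_K=RH^{-s}_K=H^{-s}_{RK}$. As $U$ preserves the pairing, a function
$u\in\Ds(D)$ annihilates $H^{-s}_K$ if and only if $Uu$ annihilates
$H^{-s}_{RK}$. By Lemma \ref{lem:hole}, $U$ maps $\Ds(D\setminus K)$ onto
$\Ds(D\setminus RK)$. Finally, $U$ preserves $q_s$ and the $L^2$ norm, and the
equality of the eigenvalues follows from \eqref{eq:minimax}.
\end{proof}

\section{Isospectral deformations and isospectral pairs}\label{sec:examples}

We first produce convex domains with a prescribed symmetry group.

\begin{lemma}\label{lem:domain}
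Let $P$ be a real homogeneous polynomial on $\R^N$, invariant under a subgroup of
$O(N)$ which fixes no nonzero vector. For all sufficiently small $\delta>0$, the
set
\[
D_P=\{r\omega:\ |\omega|=1,\ 0\leq r<1+\delta P(\omega)\}
\]
is strictly convex, has real analytic boundary, and contains the closed ball of
radius $3/4$ centred at the origin. The isometries preserving $D_P$ are exactly
the maps $g\in O(N)$ with $P\circ g=P$.
\end{lemma}

\begin{proof}
The boundary is an analytic radial graph which converges to the unit sphere in
$C^2$ as $\delta\to0$. This gives the first assertion. Every isometry preserving
$D_P$ fixes its barycentre. By the invariance assumption the barycentre is the
origin, so these isometries belong to $O(N)$. A map $g\in O(N)$ preserves $D_P$
if and only if $P\circ g=P$ on the unit sphere, that is, by homogeneity, on
$\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
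We fix an integer $\ell\geq m-2$ and set $n=2\ell+1$. We identify $\R^N$ with
$(\C^3)^d\times\R^{N-6d}$. The complex coordinates are denoted by $z_{a,j}$ and
the corresponding unit vectors by $e_{a,j}$, where $1\leq a\leq d$ and
$1\leq j\leq3$. The proof consists of four steps.

\medskip

\noindent{\bf Step 1}. We define the sets and check (i). Let $A_a$ be the torus
of all $\tau=(\tau_1,\tau_2,\tau_3)\in\C^3$ with $|\tau_j|=1$. It acts by
$z_{a,j}\mapsto\tau_jz_{a,j}$, leaving the other coordinates unchanged. Let
\[
G_a=\{\tau\in A_a:\ (\tau_1\tau_2\tau_3)^n=1\},\qquad
P=\sum_{a=1}^d\mathop{\rm Re}\big((z_{a,1}z_{a,2}z_{a,3})^n\big).
\]
The polynomial $P$ is invariant under $G_1\times\dots\times G_d\times O(N-6d)$,
and this group fixes no nonzero vector. We take $D=D_P$ as in Lemma
\ref{lem:domain}.

Let $W_{a,j}$ be the subspace defined by $z_{a,i}=0$ for the two indices
$i\neq j$; its real codimension is $4$. We choose $3d$ distinct numbers
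$r_{a,j}\in(1/4,1/2)$ and a radius $\eps\in(0,1/8)$. For $\theta\in[0,1]^d$ we
consider the points
\[
p_{a,1}(\theta)=r_{a,1}e_{a,1},\qquad p_{a,2}(\theta)=r_{a,2}e_{a,2},\qquad
p_{a,3}(\theta)=r_{a,3}\,e^{\mathrm i\pi\theta_a/n}e_{a,3},
\]
and the sets
\[
K_{a,j}(\theta)=\{x\in W_{a,j}:\ |x-p_{a,j}(\theta)|\leq\eps\},\qquad
K_\theta=\bigcup_{a,j}K_{a,j}(\theta).
\]
The centres are mutually orthogonal, so their distances exceed
$\sqrt2/4>2\eps$ and the balls are disjoint. They lie in $\{|x|<5/8\}\subset D$.
Since $K_\theta$ is a compact subset of a finite union of subspaces of
codimension at least $2$, the set $\Omega_\theta=D\setminus K_\theta$ is
connected. This proves (i). We also note that
\begin{equation}\label{eq:other-blocks}
K_{a',j}(\theta)\text{ is invariant under }A_a\text{ whenever }a'\neq a,
\end{equation}
because $A_a$ preserves $W_{a',j}$ and fixes $p_{a',j}(\theta)$.

\medskip

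\noindent{\bf Step 2}. We fix $a$ and verify \eqref{eq:injective} and
\eqref{eq:spectrum} for $A=A_a$, $G=G_a$ and $K=\bigcup_jK_{a,j}(\theta)$. The
characters of $A_a$ are
$\chi_\mu(\tau)=\tau_1^{\mu_1}\tau_2^{\mu_2}\tau_3^{\mu_3}$ with $\mu\in\Z^3$.
Let
\[
M=\{\chi_\mu:\ |\mu_i|\leq\ell\text{ for at least two indices }i\}.
\]
Suppose that $\chi_\mu,\chi_{\mu'}\in M$ agree on $G_a$. Since $G_a$ is the
kernel of $\chi_{(n,n,n)}$, we have $\mu-\mu'=h(n,n,n)$ for some $h\in\Z$. Two
subsets of $\{1,2,3\}$ with two elements always intersect, so there is an index
$i$ with $|\mu_i|\leq\ell$ and $|\mu_i'|\leq\ell$. Then $|h|n\leq2\ell<n$, that
is $h=0$. This proves \eqref{eq:injective}.

Let now $0<s\leq m$ and $T\in H^{-s}_K$. Using cut-off functions we write
$T=T_1+T_2+T_3$, with $T_j\in H^{-s}$ supported in $K_{a,j}(\theta)$. By Lemma
\ref{lem:subspace} (i), $\widehat{T_j}$ is a polynomial of degree less than
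$s-2\leq\ell$ in the four real variables of $W_{a,j}^\perp$. For $i\neq j$, the
component $\tau_i$ acts only on two of these variables, by a rotation. Hence, for
fixed $\xi$ and $\tau_j$, the function $\tau\mapsto\widehat{T_j}(\tau^{-1}\xi)$
is a trigonometric polynomial of degree at most $\ell$ in each $\tau_i$ with
$i\neq j$. It follows that
\[
\widehat{\Pi^{A_a}_{\chi_\mu}T_j}(\xi)
=\int_{A_a}\overline{\chi_\mu(\tau)}\,\widehat{T_j}(\tau^{-1}\xi)\,d\tau=0
\]
unless $|\mu_i|\leq\ell$ for both indices $i\neq j$. This proves
\eqref{eq:spectrum}.

\medskip

\noindent{\bf Step 3}. We prove (ii). Let $\theta,\theta'\in[0,1]^d$ differ only
in the $a$-th component, and set
\[
D'=D\setminus\bigcup_{a'\neq a}\bigcup_jK_{a',j}(\theta),\qquad
K=\bigcup_jK_{a,j}(\theta),\qquad
R=\big(1,1,e^{\mathrm i\pi(\theta_a'-\theta_a)/n}\big)\in A_a.
\]
By \eqref{eq:other-blocks}, the open set $D'$ is $G_a$-invariant. The rotation
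$R$ fixes $W_{a,1}$ and $W_{a,2}$ pointwise, and it maps $K_{a,3}(\theta)$ onto
$K_{a,3}(\theta')$. Thus $K$ and $RK$ are contained in $D'$, and
\[
D'\setminus K=\Omega_\theta,\qquad D'\setminus RK=\Omega_{\theta'}.
\]
By Step 2, Proposition \ref{prop:transplantation} applies with $D'$ in place of
$D$, for every $s\in(0,m]$. We change the components of $\theta$ one at a time
and compose the resulting operators. For every $\theta$ we obtain a
$(G_1\times\dots\times G_d)$-transplantation $U_\theta$, independent of $s$, such
that
\begin{equation}\label{eq:Utheta}
U_\theta\Ds(\Omega_0)=\Ds(\Omega_\theta)\qquad\text{for all }s\in(0,m].
\end{equation}
This gives (ii). Moreover, $U_\theta$ fixes all functions which are invariant
under $G_1\times\dots\times G_d$.

\medskip

\noindent{\bf Step 4}. We prove (iii). Let $s>2$ and assume that $\Omega_\theta$
and $\Omega_{\theta'}$ are $s$-congruent. By Corollary \ref{cor:congruence} with
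$c=4$ and Lemma \ref{lem:domain}, there is $g\in O(N)$ with $P\circ g=P$ and
$gK_\theta=K_{\theta'}$. The map $g$ sends connected components to connected
components, hence centres to centres. Since the norms $r_{a,j}$ are distinct,
$gp_{a,j}(\theta)=p_{a,j}(\theta')$ for all $a$ and $j$. By linearity,
\[
g\big(e_{a,1}+e_{a,2}+e^{\mathrm i\pi\theta_a/n}e_{a,3}\big)
=e_{a,1}+e_{a,2}+e^{\mathrm i\pi\theta_a'/n}e_{a,3}.
\]
Evaluating $P$ on both sides, we find $\cos(\pi\theta_a)=\cos(\pi\theta_a')$ for
every $a$. Hence $\theta=\theta'$.

The last assertion of the theorem holds because $\delta$ and $\eps$ can be taken
arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variation}]
Let $\zeta$ be a smooth radial function, equal to $1$ on $\{|x|\leq5/8\}$ and
supported in $\{|x|\leq3/4\}$. The operator $U_\theta$ fixes $\zeta$, preserves
$q_s$ and maps $\Ds(D)$ onto itself. By \eqref{eq:Utheta},
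$\mathop{\rm Cap}\nolimits^s_D(K_\theta)=\mathop{\rm Cap}\nolimits^s_D(K_0)$.
The function $\zeta$ does not annihilate the measure of Lemma
\ref{lem:subspace} (ii) on one of the holes. Hence it does not belong to the
closed subspace $\Ds(\Omega_\theta)$, and the capacity is positive.

The variations are independent of $\theta$ by Theorem \ref{thm:deformation}.
Suppose that they all vanish, and let $(v_k)$ be an $L^2$-orthonormal sequence of
eigenfunctions in $\Omega_\theta$, with eigenvalues $\lambda_k^s(D)$. If
$v_1,\dots,v_{k-1}$ are eigenfunctions in $D$, then $v_k$ minimizes the Rayleigh
quotient on their orthogonal complement in $\Ds(D)$, so it is an eigenfunction in
$D$ too. By induction, the $v_k$ span all the eigenspaces of $D$. Then
$\Ds(\Omega_\theta)=\Ds(D)$, which is impossible since
$\zeta\notin\Ds(\Omega_\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
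Let $A$ be the group of the eight sign changes $(\sigma_1,\sigma_2,\sigma_3)$ of
the first three coordinates, and let
$G=\{\sigma\in A:\ \sigma_1\sigma_2\sigma_3=1\}$. The polynomial $P=x_1x_2x_3$ is
invariant under $G\times O(N-3)$, which fixes no nonzero vector. We take $D=D_P$
as in Lemma \ref{lem:domain}.

For $j=1,2,3$, let $W_j$ be the subspace of codimension $2$ defined by $x_i=0$
for $i\in\{1,2,3\}\setminus\{j\}$. We choose distinct numbers $r_j\in(1/4,1/2)$
and $\eps\in(0,1/8)$, and we set
\[
K=\bigcup_{j=1}^3\{x\in W_j:\ |x-r_je_j|\leq\eps\},\qquad R=(1,1,-1)\in A,
\qquad K'=RK.
\]
As before, the three balls are disjoint and contained in $D$, and the sets
$D\setminus K$ and $D\setminus K'$ are connected.

Let $\chi_j(\sigma)=\sigma_j$ and $M=\{1,\chi_1,\chi_2,\chi_3\}$. The only
nontrivial character of $A$ which is trivial on $G$ is $\chi_1\chi_2\chi_3$, and
it is not a quotient of two elements of $M$. Thus \eqref{eq:injective} holds.
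Let $1<s\leq2$ and let $T\in H^{-s}_{W_j}$ have compact support. By Lemma
\ref{lem:subspace} (i), $\widehat T$ is constant in the directions of
$W_j^\perp$. So $T$ is even in $x_i$ for both $i\in\{1,2,3\}\setminus\{j\}$, and
$\Pi^A_\chi T=0$ unless $\chi\in\{1,\chi_j\}$. Splitting an element of
$H^{-s}_K$ by cut-off functions, we obtain \eqref{eq:spectrum}. The equality of
the eigenvalues follows from Proposition \ref{prop:transplantation}.

If the two sets were $s$-congruent, Corollary \ref{cor:congruence} and Lemma
\ref{lem:domain} would give $g\in O(N)$ with $P\circ g=P$ and $gK=K'$. Comparing
the centres we would get $g(e_1+e_2+e_3)=e_1+e_2-e_3$. This is impossible, since
$P$ takes the values $1$ and $-1$ at these two points.
\end{proof}

\begin{example}[\bf A tetrahedron with three needles]
Let $D\subset\R^3$ be the open regular tetrahedron with vertices $(1,1,1)$,
$(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$, and let
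$K=\bigcup_{j=1}^3\{te_j:\ 1/4\leq t\leq1/2\}$. The segments of $K$ point to the
three edges issuing from a vertex, and those of $-K$ to the three edges of a
face. No symmetry of $D$ maps $K$ onto $-K$. Since $D$ is invariant under the
group $G$ of the last proof, we can repeat that proof with $R=-\mathrm{Id}$. For
$1<s\leq2$, the sets $D\setminus K$ and $D\setminus(-K)$ are isospectral and not
$s$-congruent. The transplantation is
\[
U=\tfrac12(\rho_1+\rho_2+\rho_3-\mathrm{Id}),
\]
where $\rho_j$ is the rotation by $\pi$ about the $j$-th axis.
\end{example}

\begin{remark}
The operator $U_\theta$ in \eqref{eq:Utheta} preserves every form
$\int\psi(|\xi|)|\widehat u|^2\,d\xi$ with $0\leq\psi(r)\leq C(1+r^2)^s$. So the
deformation is also isospectral for mixed operators such as
$(-\Delta)^s+(-\Delta)^t$ with $0<t<s\leq m$, and for $(1-\Delta)^s$. Moreover,
$U_\theta$ fixes the characteristic function of $D$. Hence the heat content and
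the torsional rigidity of $\Omega_\theta$ are independent of $\theta$ as well.
\end{remark}

\section{Rigidity for orders not exceeding one}\label{sec:rigidity}

In this section we assume the hypotheses of Theorem \ref{thm:rigidity}. We call
$U$ the transplantation and we set
\[
E=E_s(\Omega),\qquad E'=E_s(\Omega'),\qquad X=H^{-s}_E,\qquad X'=H^{-s}_{E'}.
\]
Since $U$ preserves the pairing, passing to annihilators gives $UX=X'$. In view
of \eqref{eq:essential}, we have to find $g\in G$ with $gE=E'$.

Let $Y$ be the union of the fixed spaces of those elements of $G$ whose fixed
space has codimension at least $2$. The set $Y$ is $G$-invariant, and it is a
finite union of subspaces. This is clear if $G$ is finite. If $G$ is abelian,
$\R^N$ is an orthogonal sum of lines and planes on which $G$ acts by signs or by
rotations, and every fixed space is a sum of some of them. Thus Corollary
\ref{cor:polar} applies to $Y$. Together with \eqref{eq:local}, it shows that
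\begin{equation}\label{eq:dense}
E\setminus Y\text{ is dense in }E,\qquad E'\setminus Y\text{ is dense in }E'.
\end{equation}
The product of two distinct reflections has a fixed space of codimension $2$.
Therefore the stabilizer $G_x$ of a point $x\notin Y$ is either trivial or
generated by a single reflection.

\begin{proof}[Proof of Theorem \ref{thm:rigidity} for finite groups]
We write $U=\sum_{g\in G}c_gg$. Since some ball has pairwise disjoint images
under $G$, the group algebra of $G$ acts faithfully on $L^2(\R^N)$. Hence
$\sum c_gg$ is a unitary element of this algebra.

\medskip

\noindent{\bf Step 1}. We claim that, for every $x\notin Y$,
\begin{equation}\label{eq:orbit}
U\big(\mathop{\rm span}\{\delta_y:\ y\in Gx\cap E\}\big)
=\mathop{\rm span}\{\delta_y:\ y\in Gx\cap E'\}.
\end{equation}
It is enough to prove the inclusion $\subset$, since the same argument applies to
$U^{-1}$. So let $y\in E\setminus Y$ and let $g\in G$ be such that $gy\notin E'$.
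We must show that the coefficient $\sum_{h\in G_y}c_{gh}$ of $\delta_{gy}$ in
$U\delta_y$ is zero.

Let $B$ be an open ball centred at $y$, so small that $gB\cap E'=\emptyset$ and
$hB\cap B=\emptyset$ for all $h\in G\setminus G_y$. By \eqref{eq:local} there is
a nonzero $T\in X$ supported in $B$. The distribution $UT\in X'$ vanishes on
$gB$, which means that
\begin{equation}\label{eq:cancel}
\sum_{h\in G_y}c_{gh}\,hT=0.
\end{equation}
If $G_y$ is trivial, this gives $c_g=0$. Let $G_y=\{1,\rho\}$, with $\rho$ a
reflection. If $T$ is supported in the mirror of $\rho$, then $\rho T=T$ by Lemma
\ref{lem:subspace} (i), because $s-1/2<1$; so $c_g+c_{g\rho}=0$. Otherwise, after
multiplying $T$ by a cut-off function, we may assume that $T$ is nonzero and
supported on one side of the mirror. Then $T$ and $\rho T$ are linearly
independent, and \eqref{eq:cancel} gives $c_g=c_{g\rho}=0$. The claim is proved.

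\medskip

\noindent{\bf Step 2}. We claim that, for every finite set
$Z\subset\R^N\setminus Y$,
\begin{equation}\label{eq:count}
\#\{g\in G:\ gZ\subset E\}=\#\{g\in G:\ gZ\subset E'\}.
\end{equation}
Let $(\mathbf e_g)_{g\in G}$ be the canonical basis of $\ell^2(G)$, and let $L$
be the unitary operator of left multiplication by $\sum c_gg$. For $x\notin Y$
and $F\in\{E,E'\}$ we define
\[
Q_x^F\mathbf e_g=\frac{\mathbf 1_F(gx)}{\#G_x}\sum_{h\in G_x}\mathbf e_{gh}.
\]
This is the orthogonal projection onto the image of
$\mathop{\rm span}\{\delta_y:\ y\in Gx\cap F\}$ under the equivariant linear map
$\delta_{gx}\mapsto\sum_{h\in G_x}\mathbf e_{gh}$. By \eqref{eq:orbit},
\begin{equation}\label{eq:conjugate}
LQ_x^EL^{-1}=Q_x^{E'}.
\end{equation}

Let $\rho_1,\dots,\rho_p$ be the distinct reflections of $G$ which fix some point
of $Z$, numbered as in Lemma \ref{lem:reflections}. Let $Z_i$ be the set of the
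points of $Z$ fixed by $\rho_i$, and let $Z_0$ be the set of the remaining
points. Let $S_i^F$ be the product of the operators $Q_x^F$ with $x\in Z_i$ (the
identity if $Z_i$ is empty). We put $f_i(g)=1$ if $gZ_i\subset F$, and $f_i(g)=0$
otherwise. Since $g\rho_ix=gx$ for $x\in Z_i$, we have
\[
S_0^F\mathbf e_g=f_0(g)\,\mathbf e_g,\qquad
S_i^F\mathbf e_g=\tfrac12f_i(g)\,(\mathbf e_g+\mathbf e_{g\rho_i})
\quad\text{for }1\leq i\leq p.
\]
Hence $S_p^F\cdots S_1^FS_0^F\mathbf e_g$ is a sum of $2^p$ terms, one for each
subset $\{i_1<\dots<i_h\}$ of $\{1,\dots,p\}$, and the corresponding term is a
multiple of $\mathbf e_{g\rho_{i_1}\cdots\rho_{i_h}}$. By Lemma
\ref{lem:reflections}, only the empty subset contributes to the coefficient of
$\mathbf e_g$. This coefficient is therefore $2^{-p}f_0(g)\cdots f_p(g)$, and
\[
\mathop{\rm tr}\big(S_p^F\cdots S_1^FS_0^F\big)=2^{-p}\,\#\{g\in G:\ gZ\subset F\}.
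\]
By \eqref{eq:conjugate} the trace is the same for $F=E$ and for $F=E'$, which
proves \eqref{eq:count}.

\medskip

\noindent{\bf Step 3}. Suppose that for every $g\in G$ there is a point
$x_g\in E\setminus Y$ with $gx_g\notin E'$. For $Z=\{x_g:\ g\in G\}$ the left
hand side of \eqref{eq:count} is positive and the right hand side is zero, a
contradiction. Hence $g(E\setminus Y)\subset E'$ for some $g\in G$, and
$gE\subset E'$ by \eqref{eq:dense}. In the same way, $hE'\subset E$ for some
$h\in G$. The map $hg$ has finite order and sends $E$ into itself, so
$E=hgE\subset hE'\subset E$. We conclude that $gE=E'$.
\end{proof}

For abelian groups we use the correspondence between translation invariant
algebras and subgroups, in the spirit of \cite{TT}. The case we need is proved
directly.

\begin{proof}[Proof of Theorem \ref{thm:rigidity} for abelian groups without reflections]
Now $G$ acts freely on $\R^N\setminus Y$. In the notation of Section
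\ref{sec:groups} we have $U=\mathcal M_c$ with $|c|\equiv1$, and we may assume
that $c(1)=1$. For a function $b$ on $\widehat G$ and $\gamma\in\widehat G$, we
denote by $b_\gamma$ the translate $\psi\mapsto b(\gamma\psi)$. Let
\[
\mathcal B=\{b\in\ell^\infty(\widehat G):\ \mathcal M_bX\subset X\}.
\]
This is an algebra containing the constants. It is closed under bounded pointwise
limits, because these correspond to strong limits in $H^{-s}$.

\medskip

\noindent{\bf Step 1}. We claim that $\mathcal B$ is translation invariant and
contains the functions $\overline{c_\gamma}\,c$, $\gamma\in\widehat G$. Let
$\Phi_\gamma$ be the set of all $\varphi\in C_c^\infty(\R^N)$ such that
$g\varphi=\gamma(g)\varphi$ for every $g\in G$. Multiplication by
$\varphi\in\Phi_\gamma$ maps the range of $\Pi^G_\psi$ into that of
$\Pi^G_{\gamma\psi}$, so that
\begin{equation}\label{eq:commute}
\mathcal M_b(\varphi T)=\varphi\,\mathcal M_{b_\gamma}T
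\qquad\text{for all }T\in H^{-s}.
\end{equation}
If $x\notin Y$, the map $g\mapsto g^{-1}x$ is injective. Hence there is
$\varphi_0\in C_c^\infty(\R^N)$ with
$\int_G\overline{\gamma(g)}\varphi_0(g^{-1}x)\,dg\neq0$, and the function
$\Pi^G_\gamma\varphi_0\in\Phi_\gamma$ does not vanish at $x$. Consequently, if
$S\in H^{-s}$ and $\varphi S\in X$ for all $\varphi\in\Phi_\gamma$, then $S$ is
supported in $E\cup Y$. By Corollary \ref{cor:polar}, $S\in X$.

Let $T\in X$ and $\varphi\in\Phi_\gamma$. The spaces $X$ and $X'$ are stable
under multiplication by $\varphi$. If $b\in\mathcal B$, then \eqref{eq:commute}
gives
\[
\varphi\,\mathcal M_{b_\gamma}T=\mathcal M_b(\varphi T)\in X,\qquad
\varphi\,\mathcal M_{\overline{c_\gamma}c}\,T=U^{-1}(\varphi\,UT)\in X.
\]
By the previous observation, $\mathcal M_{b_\gamma}T$ and
$\mathcal M_{\overline{c_\gamma}c}\,T$ belong to $X$, as claimed.

\medskip

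\noindent{\bf Step 2}. Let $\mathcal F=\{b^{(1)},b^{(2)},\dots\}$ be the
countable set of all translates of the functions $\overline{c_\gamma}\,c$. By
Step 1, $\mathcal F\subset\mathcal B$. Consider the subgroup
\[
\Lambda=\{\eta\in\widehat G:\ b_\eta=b\text{ for all }b\in\mathcal F\}.
\]
Since $\mathcal F$ is translation invariant, all its elements take the same value
at $\psi$ and $\psi_0$ if and only if $\psi\in\psi_0\Lambda$. These elements have
modulus one. Hence the functions
\[
\prod_{i=1}^h\bigg(\frac{1+\overline{b^{(i)}(\psi_0)}\,b^{(i)}}2\bigg)^{\!h}\in\mathcal B
\]
converge boundedly and pointwise, as $h\to+\infty$, to the characteristic
function of $\psi_0\Lambda$. It follows that $\mathcal B$ contains every bounded
function which is constant on the cosets of $\Lambda$.

For $\eta\in\Lambda$, the function $\overline{c_\gamma}\,c$ takes the same value
at $\eta$ and at $1$. This reads
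\[
c(\gamma\eta)=c(\gamma)c(\eta)\qquad\text{for all }\gamma\in\widehat G,\
\eta\in\Lambda.
\]
In particular $c|_\Lambda$ is a character of $\Lambda$. By Pontryagin duality
there is $g\in G$ such that $c(\eta)=\eta(g)$ for all $\eta\in\Lambda$. Then
$b(\gamma)=c(\gamma)\overline{\gamma(g)}$ has modulus one and is constant on the
cosets of $\Lambda$. So both $b$ and $\overline b$ belong to $\mathcal B$, and
$\mathcal M_bX=X$. Since $U=g\mathcal M_b$, we obtain $X'=gX$, whence $E'=gE$.
\end{proof}

\appendix
\section{Ordered products of reflections}\label{sec:appendix}

The following fact, used in Section \ref{sec:rigidity}, is an instance of the
classical unfolding of a broken line by reflections.

\begin{lemma}\label{lem:reflections}
Any finite set of distinct reflections in $O(N)$ can be numbered
$\rho_1,\dots,\rho_p$ in such a way that
\[
\rho_{i_1}\cdots\rho_{i_h}\neq\mathrm{Id}\qquad\text{whenever }h\geq1
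\text{ and }i_1<\dots<i_h.
\]
\end{lemma}

\begin{proof}
The pairwise intersections of the mirrors have codimension $2$. Hence there is a
segment from a point $x$ to a point $y$ which crosses all the mirrors
transversally, at distinct interior points. We number the reflections in the
order in which their mirrors are crossed, and we call $z_1,\dots,z_p$ the
crossing points.

Given $i_1<\dots<i_h$, let $w_0=\mathrm{Id}$ and
$w_j=\rho_{i_1}\cdots\rho_{i_j}$. Then $w_{j-1}z_{i_j}=w_jz_{i_j}$. So the broken
line with vertices
\[
x,\quad w_1z_{i_1},\quad w_2z_{i_2},\quad\dots,\quad w_hz_{i_h},\quad w_hy
\]
consists of isometric images of consecutive pieces of the segment, and its length
is $|y-x|$. Its first two pieces have directions $y-x$ and $\rho_{i_1}(y-x)$,
which are different by transversality. Therefore $|w_hy-x|<|y-x|$, and
$w_h\neq\mathrm{Id}$.
\end{proof}

\end{document}
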